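\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\utor}{\textnormal{u-tor}}
\newcommand{\ant}{\mathrm{ant}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
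\newcommand{\aquot}{/ \! /}
\newcommand{\set}[2]{\{\,#1 \ | \ #2\,\}}

\begin{document}

\begin{abstract}
Schmidt and van Santen extended the Manin-Mumford theorem from commutative
to arbitrary connected algebraic groups: up to conjugation and
Zariski-closure, every set of torsion points is a finite union of
torsion-translates of commutative subgroups. We derive their theorem from
the commutative case in less than a page, using the adjoint representation
and one maximal torus. The argument needs no invariant theory, no Levi or
Rosenlicht decomposition and no case distinction.

The same idea shortens the proofs of their two companion results, on
unipotent-torsion points and on points of small height.
\end{abstract}

\title[A short proof of Manin-Mumford for algebraic groups]
{A short proof of the Manin-Mumford Theorem for algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

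\maketitle

\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed and has characteristic zero.
Varieties are separated and are identified with their $\kk$-points,
algebraic groups need not be affine, and topological terms refer to the
Zariski topology.

For a subset $X$ of an algebraic group $G$, we write $X_{\tor}$ for the set
of elements of finite order in $X$, and we put
$C_G(X) \coloneqq \set{gxg^{-1}}{g \in G, \ x \in X}$. The Manin-Mumford
problem asks which subvarieties of $G$ are closures of sets of torsion
points. It was solved by Raynaud \cite{Ray83} for abelian varieties, by
Laurent \cite{Lau84} for tori, and by Hindry for all commutative groups:

\begin{theorem}[{\cite[Th\'eor\`eme~2]{Hin88}}]
\label{Thm.Hindry}
Let $A$ be a commutative algebraic group and let $Y \subseteq A_{\tor}$. Then
\[
  \overline{Y} = \bigcup_{i=1}^r t_i S_i
\]
for some $r \geq 0$, points $t_i \in A_{\tor}$ and connected algebraic
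subgroups $S_i \subseteq A$ in which the torsion points are dense.
\end{theorem}

The theorem is usually stated for connected $A$, as in
\cite[Theorem~1.1]{SvS23}. This makes no difference: cut $Y$ along the
finitely many components of $A$, and translate each non-empty piece into
$A^\circ$ by the inverse of one of its elements.

Schmidt and van Santen observed that the statement fails for non-commutative
groups, and that it becomes true again up to conjugation. The purpose of
this note is to give a short proof of their theorem
\cite[Theorem~4.3]{SvS23}:

\begin{maintheorem}[see Theorem~\ref{Thm.MM}]
\label{Main.MM}
Suppose that $G$ is a connected algebraic group and that $X$ is a subset of
$G$ in which $X_{\tor}$ is dense. Then
\[
  \overline{C_G(X)} = \bigcup_{i=1}^r \overline{C_G(t_i S_i)} \, ,
\]
where each $S_i$ is a connected commutative algebraic subgroup of $G$ in
which the torsion points are dense, and each $t_i \in G_{\tor}$ centralizes
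$S_i$.
\end{maintheorem}

Theorem~\ref{Thm.Hindry} is the commutative case of Theorem~\ref{Main.MM},
and we take it as given, as does \cite{SvS23}. What has to be proved is the
reduction to that case. The reduction in \cite{SvS23}, which is the only
earlier one we know of, has three stages. Products of a commutative and a
reductive group are treated by restriction to a maximal torus, with the help
of Steinberg's description of the quotient by conjugation
\cite[Proposition~4.10]{SvS23}. A unipotent radical is then added, by means
of a Levi decomposition and a stratification into pieces that admit
geometric quotients \cite[Proposition~4.11, Lemma~4.12]{SvS23}. Finally, the
general case is reached through the Rosenlicht decomposition, by lifting
torsion points along an isogeny and a central extension.

We keep the idea of the first stage, which is to intersect with a
commutative subgroup $A$ that meets every conjugacy class of torsion points.
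Two observations make it work for all $G$ at once. First, such a subgroup
always exists: the preimage of a maximal torus under the adjoint
representation will do. Second, one should intersect \emph{before} taking
the closure. The set $A \cap C_G(X_{\tor})$ consists of torsion points, so
Theorem~\ref{Thm.Hindry} applies to it and there is no density to verify.
The order of the two operations matters, as one sees from a variant of
\cite[Example~3.5]{SvS23}:

\begin{example}
Let $G \subseteq \GL_3(\kk)$ be the group of all matrices
\[
  g = \begin{pmatrix} 1 & a & b \\ 0 & \mu & c \\ 0 & 0 & 1 \end{pmatrix} ,
  \qquad a, b, c \in \kk \, , \ \mu \in \kk^\ast \, .
\]
Here $A = \{a = c = 0\} \simeq \GG_a \times \GG_m$. An element $g \neq 1$
has finite order exactly when $\mu$ is a root of unity different from $1$
and $g - 1$ has rank one. Hence $\overline{G_{\tor}}$ is the hypersurface
$ac = (\mu - 1)b$. It meets $A$ in the union of the two factors $\GG_a$ and
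$\GG_m$, in which the torsion points are not dense. On the other hand, the
closure of $A \cap G_{\tor}$ is just $\GG_m$.
\end{example}

The second observation also applies to the two other main results of
\cite{SvS23}. They concern the morphism
\[
  \pi \colon G \xrightarrow{\ p \ } \hat{G}
  \xrightarrow{\ \pi_{\hat{G}} \ } \hat{G} \aquot \hat{G} \, ,
\]
where $p$ divides out the unipotent radical and $\pi_{\hat{G}}$ is the
categorical quotient for conjugation. An element of $G$ is
\emph{unipotent-torsion} if one of its positive powers is unipotent, and
$X_{\utor}$ is the set of these elements in $X$. A subset of $G$ is
\emph{unipotent-special} if it has the form $\pi^{-1}(\pi(hS))$, with $S$ a
connected commutative algebraic subgroup and $h \in G_{\utor}$ centralizing
$S$. The following statements are \cite[Theorems~5.12 and~6.7]{SvS23}.

\begin{maintheorem}[see \S\ref{Sect.Unipotent}]
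\label{Main.Unipotent}
Suppose that $G$ is a connected algebraic group and that $X$ is a subset of
$G$ in which $X_{\utor}$ is dense. Then $\pi^{-1}(\overline{\pi(X)})$ is the
union of finitely many unipotent-special subsets.
\end{maintheorem}

\begin{maintheorem}[see \S\ref{Sect.Heights}]
\label{Main.Bogomolov}
Let $\kk = \overline{\QQ}$, let $G$ be a connected algebraic group with
canonical height $\hat{h}_G$, and put
$V \coloneqq \pi^{-1}(\overline{\pi(X)})$ for an irreducible subset
$X \subseteq G$. If $\set{g \in V}{\hat{h}_G(g) < \epsilon}$ is dense in $V$
for every $\epsilon > 0$, then $V$ is unipotent-special.
\end{maintheorem}

These two statements presuppose the quotient $\pi_{\hat{G}}$, which is
constructed in \cite[Proposition~2.10]{SvS23}. We use only its defining
property: it is invariant under conjugation, and every invariant morphism
factors through it. As in \cite{SvS23}, we reduce to a semi-abelian subgroup
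of $\hat{G}$, but we need neither the identification of
$\hat{G} \aquot \hat{G}$ with a quotient by the Weyl group nor a description
of the fibres of $\pi$.

The proof of Theorem~\ref{Main.MM} is contained in \S\ref{Sect.Prelim} and
\S\ref{Sect.MM} and does not depend on the later sections.

\section{Preliminaries}
\label{Sect.Prelim}

Apart from Theorem~\ref{Thm.Hindry}, the proof of Theorem~\ref{Main.MM} uses
three textbook facts.

\begin{enumerate}[leftmargin=*, label=(F\arabic*)]
\item \label{F.Image}
A homomorphism of algebraic groups has closed image \cite[II.5.5.1]{DG70}.

\item \label{F.Torus}
In a connected affine algebraic group, every semisimple element is conjugate
to an element of any given maximal torus
\cite[Corollary~21.3A, Theorem~22.2]{Hum75}.

\item \label{F.Ad}
For a connected algebraic group $G$, the kernel of the adjoint
representation $\Ad \colon G \to \GL(\Lie G)$ is the center of $G$.
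\end{enumerate}

Note that \ref{F.Ad} does not require $G$ to be affine. The centralizer of
$g \in G$, taken as a group scheme, is smooth by Cartier's theorem
\cite[II.6.1.1]{DG70}, and its Lie algebra is the fixed space of $\Ad(g)$.
So it equals $G$ if and only if $\Ad(g) = \id$.

\section{The Manin-Mumford theorem up to conjugation}
\label{Sect.MM}

\begin{notation}
In this section $G$ is a connected algebraic group with center $Z$.
By~\ref{F.Image}, $\Ad(G)$ is a connected affine algebraic group. We choose
a maximal torus $T \subseteq \Ad(G)$ and consider the closed subgroup
\[
  A \coloneqq \Ad^{-1}(T) \subseteq G \, .
\]
\end{notation}

We prove Theorem~\ref{Main.MM} in a slightly more precise form, in which all
$t_i$ and $S_i$ lie in one commutative group that does not depend on $X$.

\begin{theorem}
\label{Thm.MM}
Let $X$ be a subset of $G$ in which $X_{\tor}$ is dense. Then there are
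$t_1, \ldots, t_r \in A_{\tor}$ and connected algebraic subgroups
$S_1, \ldots, S_r \subseteq A$, each with dense torsion points, such that
\[
  \overline{C_G(X)} = \bigcup_{i=1}^r \overline{C_G(t_i S_i)} \, .
\]
Each $S_i$ is commutative and is centralized by $t_i$.
\end{theorem}

The proof rests on a single lemma. Its first part is the familiar commutator
argument for central extensions. Its second part has a counterpart in
\cite[Lemma~2.7]{SvS23} for groups whose largest anti-affine subgroup is
semi-abelian.

\begin{lemma}
\label{Lem.A} $ $
\begin{enumerate}[leftmargin=*]
\item \label{Lem.A1} The group $A$ is commutative.
\item \label{Lem.A2} Every torsion point of $G$ has a conjugate in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{Lem.A1}: As $T$ is commutative, all commutators of elements of $A$
lie in $\ker(\Ad) = Z$, see~\ref{F.Ad}. Therefore
$[a, c^n] = [a, c]^n = [a^n, c]$ for all $a, c \in A$ and $n \geq 1$.

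Let $a \in A$ be such that $\Ad(a)$ has finite order $n$, so that
$a^n \in Z$. Every element of the torus $T$ is an $n$-th power in $T$, so
every $b \in A$ can be written as $b = zc^n$ with $z \in Z$ and $c \in A$.
Then
\[
  [a, b] = [a, c^n] = [a^n, c] = 1 \, ,
\]
that is, $a$ belongs to the center $Z(A)$ of $A$. Thus $\Ad(Z(A))$ contains
the dense subset $T_{\tor}$ of $T$, and it equals $T$ by~\ref{F.Image}.
Since $Z(A)$ also contains $\ker(\Ad)$, we get $Z(A) = A$.

\eqref{Lem.A2}: If $g \in G_{\tor}$, then $\Ad(g)$ is a linear map of finite
order, and so it is semisimple because $\kk$ has characteristic zero.
By~\ref{F.Torus} there is $x \in G$ with $\Ad(xgx^{-1}) \in T$, which means
that $xgx^{-1} \in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.MM}]
The set
\[
  Y \coloneqq A \cap C_G(X_{\tor})
\]
consists of torsion points of the commutative group $A$. Write
$\overline{Y} = \bigcup_{i=1}^r t_i S_i$ as in Theorem~\ref{Thm.Hindry} and
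put
\[
  V \coloneqq \overline{C_G(\overline{Y})}
    = \bigcup_{i=1}^r \overline{C_G(t_i S_i)} \, .
\]
The closed sets $V$ and $\overline{C_G(X)}$ are stable under conjugation,
since conjugation by a fixed element is a homeomorphism of $G$. Now
$\overline{C_G(X)}$ contains $Y$, hence $\overline{Y}$, hence $V$.
Conversely, every element of $X_{\tor}$ has a conjugate in $Y$ by
Lemma~\ref{Lem.A}\eqref{Lem.A2}. So $V$ contains $X_{\tor}$, hence $X$,
hence $\overline{C_G(X)}$. This gives $\overline{C_G(X)} = V$. The last
assertion holds because $A$ is commutative.
\end{proof}

This completes the proof of Theorem~\ref{Main.MM}.

\begin{remark}
The argument also describes the torsion points themselves, with no closure
taken. Let $V \subseteq G$ be any closed subset that is stable under
conjugation, and take $X = V_{\tor}$. Then $Y = A \cap V_{\tor}$ and
$\overline{Y} \subseteq A \cap V$, so $Y$ is the set of all torsion points of
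$\overline{Y}$. Consequently
\[
  V_{\tor} = C_G(Y) = \bigcup_{i=1}^r C_G\big(t_i (S_i)_{\tor}\big) \, .
\]
\end{remark}

\section{The variant for unipotent-torsion points}
\label{Sect.Unipotent}

The statements of Theorems~\ref{Main.Unipotent} and~\ref{Main.Bogomolov}
involve the structure theory of algebraic groups, so we recall what is
needed. A connected algebraic group $G$ has a largest connected affine
subgroup $G_{\aff}$, which is normal and whose quotient is an abelian
variety. It also has a smallest normal subgroup $G_{\ant}$ with affine
quotient. The latter is connected and central, and $G = G_{\ant} G_{\aff}$,
see \cite[\S5]{Ros56} or \cite[Theorems~1 and~2, \S5.1]{Bri17}. The
unipotent elements and the unipotent radical of $G$ are those of $G_{\aff}$.
For a connected reductive group $H$ we use the following.

\begin{enumerate}[leftmargin=*, label=(F\arabic*), start=4]
\item \label{F.Center}
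The center of $H$ lies in every maximal torus \cite[Corollary~26.2A]{Hum75},
and the center of $[H, H]$ is finite \cite[Proposition~14.2]{Bor91}.

\item \label{F.Closure}
The semisimple part $h_s$ of any $h \in H$ lies in $\overline{C_H(h)}$
\cite[\S1.7]{Hum95}.
\end{enumerate}

\begin{notation}
\label{Not.Unipotent}
From now on $T$ denotes a maximal torus of $G_{\aff}$. With
$p \colon G \to \hat{G}$ as in the introduction, we put
\[
  F \coloneqq p(G_{\ant}) \, , \quad
  H \coloneqq p(G_{\aff}) \, , \quad
  \hat{T} \coloneqq p(T) \, , \quad
  \hat{S} \coloneqq F \hat{T} \, , \quad
  \rho \coloneqq \pi_{\hat{G}} |_{\hat{S}} \, .
\]
Thus $\hat{G} = FH$, the group $F = \hat{G}_{\ant}$ is central, and
$H = \hat{G}_{\aff}$ is reductive with maximal torus $\hat{T}$.
\end{notation}

By~\ref{F.Center} we have $F \cap H \subseteq \hat{T}$. Hence
$\hat{S} \cap H = \hat{T}$ and
$\hat{S}/\hat{T} \simeq \hat{G}/H \simeq G/G_{\aff}$, so that $\hat{S}$ is a
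semi-abelian variety.

\begin{definition}
For $g \in G$, write $p(g) = zh$ with $z \in F$ and $h \in H$.
By~\ref{F.Torus}, the element $z h_s$ has a conjugate in $\hat{S}$. We choose
one and call it $\sigma(g)$.
\end{definition}

The element $zh_s$ is the semisimple part of $p(g)$ in the sense of
\cite{SvS23}. The map $\sigma \colon G \to \hat{S}$ is only a map of sets,
and the choices made will play no role. The third part of the next lemma is
proved as in \cite[Lemma~5.7]{SvS23}.

\begin{lemma}
\label{Lem.Sigma} $ $
\begin{enumerate}[leftmargin=*]
\item \label{Lem.Sigma1}
We have $\pi = \rho \circ \sigma$ and
$\sigma(G_{\utor}) \subseteq \hat{S}_{\tor}$.
\item \label{Lem.Sigma2}
The morphism $\rho$ is finite, and in particular closed.
\item \label{Lem.Sigma3}
If $t \in \hat{S}_{\tor}$ and $S \subseteq \hat{S}$ is a connected algebraic
subgroup, then $\pi^{-1}(\rho(tS))$ is unipotent-special.
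\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{Lem.Sigma1}: Let $p(g) = zh$ as above. The morphism $\pi_{\hat{G}}$
is constant on the closure of the conjugacy class of $zh$, which contains
$zh_s$ by~\ref{F.Closure}. Thus
$\pi(g) = \pi_{\hat{G}}(zh_s) = \rho(\sigma(g))$. Suppose that $g^n$ is
unipotent for some $n \geq 1$. Then $z^n h^n$ is a unipotent element of $H$.
In particular $z^n$ lies in $F \cap H$, so it is central and semisimple. The
semisimple part of $z^n h^n$ is therefore $(zh_s)^n$, and it is trivial.
Hence $\sigma(g)^n = 1$.

\eqref{Lem.Sigma2}: The group $Q \coloneqq \hat{G}/[H, H]$ is commutative.
By~\ref{F.Ad} and~\ref{F.Center}, the homomorphism
\[
  f \colon \hat{G} \to Q \times \GL(\Lie \hat{G}) \, , \quad
  x \mapsto (x[H, H], \Ad(x))
\]
has finite kernel, so it is a finite morphism. Choose a basis of
$\Lie \hat{G}$ in which the torus $\Ad(\hat{S}) = \Ad(\hat{T})$ is diagonal.
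Let $\chi$ be the characteristic polynomial, viewed as a morphism from
$\GL(\Lie \hat{G})$ to the variety of monic polynomials of degree
$\dim \hat{G}$ with non-zero constant term. The restriction of $\chi$ to the
diagonal matrices is finite, because the diagonal entries and their inverses
are integral over the coordinate ring of the target. Hence
$\varphi \coloneqq (\id_Q \times \chi) \circ f$ is finite on $\hat{S}$. As
$\varphi$ is invariant under conjugation, we have
$\varphi = \theta \circ \pi_{\hat{G}}$ for some morphism $\theta$. Since
$\theta \circ \rho$ is finite and $\theta$ is separated, $\rho$ is finite.

\eqref{Lem.Sigma3}: The commutative group $G_{\ant} T$ is mapped by $p$ onto
$\hat{S}$. The kernel is unipotent, hence connected, so the preimage $S'$ of
$S$ in $G_{\ant} T$ is connected. Any preimage $t' \in G_{\ant} T$ of $t$
centralizes $S'$, and it is unipotent-torsion because one of its positive
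powers lies in $\ker(p)$. Finally, $\pi(t'S') = \rho(tS)$.
\end{proof}

Parts~\eqref{Lem.Sigma1} and~\eqref{Lem.Sigma2} of the lemma give
\begin{equation}
\label{Eq.Closure}
  \overline{\pi(E)} = \rho\big(\overline{\sigma(E)}\big)
  \quad \textrm{for every subset $E \subseteq G$} \, .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Main.Unipotent}]
The set $Y \coloneqq \sigma(X_{\utor})$ consists of torsion points of
$\hat{S}$. Write $\overline{Y} = \bigcup_{i=1}^r t_i S_i$ as in
Theorem~\ref{Thm.Hindry}. By~\eqref{Eq.Closure},
\[
  \overline{\pi(X)} = \overline{\pi(X_{\utor})} = \rho(\overline{Y})
  = \bigcup_{i=1}^r \rho(t_i S_i) \, .
\]
Now take preimages under $\pi$ and apply
Lemma~\ref{Lem.Sigma}\eqref{Lem.Sigma3}.
\end{proof}

\section{Points of small canonical height}
\label{Sect.Heights}

We keep Notation~\ref{Not.Unipotent} and take $\kk = \overline{\QQ}$.
Identify $\hat{T}$ with $\GG_m^d \subseteq (\PP^1)^d$, let $D$ be the
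boundary divisor of the compactification
$\hat{S} \times^{\hat{T}} (\PP^1)^d$ of $\hat{S}$, and let $L$ be the
pull-back of an ample symmetric divisor on $\hat{S}/\hat{T}$. The associated
Weil heights $h_D$ and $h_L$ give the usual canonical height
\[
  \hat{h}_{\hat{S}} \colon \hat{S} \to \RR_{\geq 0} \, , \quad
  s \mapsto \lim_{k \to \infty}
  \left( \frac{h_D(s^{2^k})}{2^k} + \frac{h_L(s^{2^k})}{4^k} \right) .
\]
The height of \cite[Definitions~6.3 and~6.4]{SvS23} is
\begin{equation}
\label{Eq.Height}
  \hat{h}_G(g) \coloneqq \sum_{w \in W} \hat{h}_{\hat{S}}(w \sigma(g) w^{-1})
  \ \geq \ \hat{h}_{\hat{S}}(\sigma(g)) \, ,
\end{equation}
where $W$ is the Weyl group of $(H, \hat{T})$. Only the inequality will be
used. As in \cite{SvS23}, the arithmetic input is the theorem of David and
Philippon, of which K\"uhne gave another proof:

\begin{theorem}[{\cite{DP00}, \cite{Kuh22}}]
\label{Thm.DP}
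Let $Y \subseteq \hat{S}$ be closed and irreducible. If
$\set{y \in Y}{\hat{h}_{\hat{S}}(y) < \epsilon}$ is dense in $Y$ for every
$\epsilon > 0$, then $Y = tS$ for some $t \in \hat{S}_{\tor}$ and some
connected algebraic subgroup $S \subseteq \hat{S}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Main.Bogomolov}]
Put $V_\epsilon \coloneqq \set{g \in V}{\hat{h}_G(g) < \epsilon}$. The closed
sets $\overline{\sigma(V_\epsilon)}$ shrink as $\epsilon$ decreases. Since
$\hat{S}$ is noetherian, they are equal to one and the same set $Y$ for all
small $\epsilon$. By~\eqref{Eq.Height}, for every $\epsilon > 0$ the points
of height less than $\epsilon$ are dense in $Y$, and hence in each
irreducible component of $Y$. Theorem~\ref{Thm.DP} shows that these
components are torsion-translates $t_1 S_1, \ldots, t_r S_r$ of connected
algebraic subgroups. We have
$\pi(X) \subseteq \pi(V) \subseteq \overline{\pi(X)}$, and $V_\epsilon$ is
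dense in $V$. So~\eqref{Eq.Closure} gives, for small $\epsilon$,
\[
  \overline{\pi(X)} = \overline{\pi(V)} = \overline{\pi(V_\epsilon)}
  = \rho(Y) = \bigcup_{i=1}^r \rho(t_i S_i) \, .
\]
The left-hand side is irreducible and each $\rho(t_i S_i)$ is closed. Hence
$\overline{\pi(X)} = \rho(t_i S_i)$ for some $i$, and $V$ is
unipotent-special by Lemma~\ref{Lem.Sigma}\eqref{Lem.Sigma3}.
\end{proof}

\begin{thebibliography}{Hum95}

\bibitem[Bor91]{Bor91}
Armand Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in
Mathematics, vol.~126, Springer-Verlag, New York, 1991.

\bibitem[Bri17]{Bri17}
Michel Brion, \emph{Some structure theorems for algebraic groups}, Algebraic
groups: structure and actions, Proc. Sympos. Pure Math., vol.~94, Amer. Math.
Soc., Providence, RI, 2017; arXiv:1509.03059.

\bibitem[DG70]{DG70}
Michel Demazure and Pierre Gabriel, \emph{Groupes alg\'ebriques. Tome I},
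Masson, Paris; North-Holland, Amsterdam, 1970.

\bibitem[DP00]{DP00}
Sinnou David and Patrice Philippon, \emph{Sous-vari\'et\'es de torsion des
vari\'et\'es semi-ab\'eliennes}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{331} (2000), no.~8, 587--592.

\bibitem[Hin88]{Hin88}
Marc Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math.
\textbf{94} (1988), no.~3, 575--603.

\bibitem[Hum75]{Hum75}
James~E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in
Mathematics, vol.~21, Springer-Verlag, New York-Heidelberg, 1975.

\bibitem[Hum95]{Hum95}
James~E. Humphreys, \emph{Conjugacy classes in semisimple algebraic groups},
Mathematical Surveys and Monographs, vol.~43, Amer. Math. Soc., Providence,
RI, 1995.

\bibitem[K{\"u}h22]{Kuh22}
Lars K{\"u}hne, \emph{Points of small height on semiabelian varieties},
J. Eur. Math. Soc. \textbf{24} (2022), no.~6, 2077--2131.

\bibitem[Lau84]{Lau84}
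Michel Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent.
Math. \textbf{78} (1984), no.~2, 299--327.

\bibitem[Ray83]{Ray83}
Michel Raynaud, \emph{Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et
points de torsion}, Arithmetic and geometry, Vol.~I, Progr. Math., vol.~35,
Birkh\"auser, Boston, MA, 1983, pp.~327--352.

\bibitem[Ros56]{Ros56}
Maxwell Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J.
Math. \textbf{78} (1956), 401--443.

\bibitem[SvS23]{SvS23}
Harry Schmidt and Immanuel van Santen, \emph{On the Manin-Mumford Theorem for
algebraic groups}, 2023, arXiv:2305.10261.

\end{thebibliography}

\end{document}
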